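\documentclass[a4paper,12pt]{article}

\usepackage{mathtools,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\bn}{\mathbf{n}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ass}{Assumption}
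\renewcommand{\theAss}{\Alph{Ass}}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\sc\Large The Small Noise Limit of Adaptive Multilevel Splitting, from Two Particles to the Central Limit Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Adaptive Multilevel Splitting is the Fleming-Viot particle system used to estimate probabilities of rare events for diffusions. Its limit theorems send the number $N$ of particles to infinity while the event stays fixed. We let the noise $\eps$ go to $0$ instead, with $N$ anywhere between $2$ and an exponential in $1/\eps$. When $N$ is subexponential and the drift points towards lower levels, we prove that all the particles follow one explicit curve, obtained by reflecting the drift in the level sets of the reaction coordinate. The algorithm then returns the cost of this curve, and underestimates the probability by an exponential factor unless a degenerate local condition holds. When $N=e^{\alpha/\eps}$, the limit points of the output solve a variational equation with delay. We identify the critical value of $\alpha$ for consistency at all levels, and a second critical value for the Central Limit Theorem.
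\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be the diffusion in $\R^d$ given by
$$dY_r=b(Y_r)\,dr+\sqrt{\eps\,a(Y_r)}\,dB_r,\qquad Y_0=y_0,$$
and let $\xi:\R^d\to\R$ be a function, the reaction coordinate, with $\xi(y_0)=0$. For a level $t\ge0$, put
$$S_t:=\inf\{r\ge0,\ \xi(Y_r)>t\},\qquad \theta:=\inf\{r\ge0,\ \xi(Y_r)\le-1\}.$$
Set $X_t:=Y_{S_t}$ if $S_t<\theta$, and $X_t:=\partial$ otherwise. Then $X$ is a Markov process indexed by the level, killed at $\tau_\partial:=\sup_{r<\theta}\xi(Y_r)$. We fix a final level $T>0$ and want to compute
$$p_t:=\P(\tau_\partial>t),\qquad 0\le t\le T.$$
Typically $p_T$ is exponentially small in $1/\eps$, and independent simulations are useless unless their number reaches $1/p_T$. The standard remedy is the following system, which is the Adaptive Multilevel Splitting (AMS) algorithm of \cite{cg07} with one resampling per iteration, as shown in \cite{cdgr19}.

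\begin{Def}[Fleming-Viot system, or AMS]
Let $N\ge2$. The particles $(X^1_t,\dots,X^N_t)_{t\le T}$ obey three rules.
\begin{itemize}
\item Initialization: all of them start at $y_0$.
\item Evolution: they move as independent copies of $X$ until one is killed.
\item Branching: the killed particle at once becomes a copy of one of the other $N-1$, chosen uniformly, and the evolution resumes.
\end{itemize}
If $N\calN_t$ is the number of branchings up to level $t$, the estimator of $p_t$ is
$$p_t^N:=\left(1-\tfrac1N\right)^{N\calN_t}.$$
\end{Def}

For a fixed process, Villemonais \cite{v14} proved consistency as $N\to\infty$. C\'erou, Delyon, Guyader and Rousset \cite{cdgr,cdgr19} proved that $\sqrt N(p_T^N-p_T)$ converges to a centered Gaussian law with variance
\begin{equation}\label{sigma}
\sigma^2:=-p_T^2\ln p_T-2\int_0^T\Var_{\eta_t}(Q^{T-t}\un)\,p_t\,dp_t,
\end{equation}
where $\eta_t$ is the law of $X_t$ given $\tau_\partial>t$, and $Q$ is the sub-Markovian semigroup of $X$. C\'erou, Martel and Rousset \cite{cmr} then found the exponential rate of $\sigma^2/p_T^2$ as $\eps\to0$. Second moments are also the criterion in the small noise analysis of splitting with prescribed levels \cite{ghsz,dd,caid}.

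In \cite{cmr} the limit $N\to\infty$ is taken first, whereas in practice $N$ is limited and the event is very rare. Simulations then show that the estimator, although unbiased, can be far too small in nearly every run \cite{bgglr}. The law of $p^N_T$ is explicit for the ideal reaction coordinate \cite{ghm}, and there are nonasymptotic sufficient conditions on $N$ for discrete time particle methods \cite{cdg,golo}. These results do not say what the algorithm returns when $N$ is too small, nor how large $N$ must be for the Central Limit Theorem to apply.

This paper addresses both questions in the joint limit $\eps\to0$, $\eps\ln N\to\alpha\in[0,\infty)$. Theorem~\ref{thm:mirror} describes the particles and the estimator when $\alpha=0$, which includes every fixed $N$. Theorem~\ref{thm:delay} gives the equation satisfied by the exponent of the estimator for all $\alpha$. Theorem~\ref{thm:crit} identifies the critical values of $\alpha$ for consistency and for the Central Limit Theorem.

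Several of these phenomena have precedents for independent samples or independent branching. Sums of independent random exponentials have distinct thresholds for the law of large numbers and for Gaussian fluctuations \cite{bkl,bbm}. The variance can badly overstate the sample size needed in importance sampling \cite{chd}. Variational problems constrained at all intermediate times govern spatial branching processes \cite{bbhhr,cmmt}, although there the constraint is given in advance, while here it depends on the solution. Finally, we do not claim the intuition that few particles can only optimize locally (compare the practical discussion in \cite{cmr}), but we know of no earlier proof of it.

Section~\ref{sec:main} states the results and gives an example. Section~\ref{sec:proof} contains the proofs, except for the large deviation lemmas, which are proved in Section~\ref{sec:app}.

\section{Main results}\label{sec:main}

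\subsection{Notation and assumptions}

Let $K:=\{-1\le\xi\le T+1\}$. The following assumption is in force throughout.

\begin{Ass}\label{A}
The functions $b$, $a$, $\xi$ are smooth, $b$ and $a$ are bounded with bounded derivatives, and the symmetric matrix $a$ is uniformly positive definite. The set $K$ is compact, $\nabla\xi\ne0$ on $K$, and every solution of $\dot x=b(x)$ started in $K$ leaves $K$.
\end{Ass}

For $\alpha=0$ we will also require that climbing the levels means going against the drift. This is the exit problem from a basin of attraction, with any strict Lyapunov function as reaction coordinate.

\begin{Ass}\label{B}
One has $b\cdot\nabla\xi<0$ on $K$.
\end{Ass}

The number of particles $N=N_\eps\ge2$ satisfies
$$\eps\ln N\xrightarrow[\eps\to0]{}\alpha\in[0,\infty).$$
All limits are taken as $\eps\to0$, and ``w.h.p.'' means with probability tending to $1$. We write
$$J^\eps(t):=-\eps\ln p_t^N=c_N\,\eps\calN_t,\qquad c_N:=N\ln\tfrac{N}{N-1}\in(1,2).$$

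For an absolutely continuous path $\phi$, its action and its record level up to time $u$ are
$$I_u(\phi):=\frac12\int_0^u(\dot\phi-b(\phi))\cdot a(\phi)^{-1}(\dot\phi-b(\phi)),\qquad m_u(\phi):=\max_{[0,u]}\xi(\phi).$$
Let $\calP_t$ be the set of paths $\phi:[0,r]\to K$, of arbitrary duration $r\ge0$, such that $\phi_0=y_0$, $\xi(\phi_r)=m_r(\phi)=t$ and $I(\phi):=I_r(\phi)<\infty$. Put $U(t):=\inf_{\calP_t}I$. The next lemma is classical, and is proved in Section~\ref{sec:app} for completeness.

\begin{Lem}\label{lem:U}
The infimum $U(t)$ is attained, $U$ is nondecreasing and Lipschitz, and $-\eps\ln p_t\to U(t)$ uniformly on $[0,T]$.
\end{Lem}

For a continuous function $J$ on $[0,T]$ and $\phi\in\calP_t$, define
$$\Delta_J(\phi):=\max_{u\le r}\big\{I_u(\phi)-J(m_u(\phi))\big\},\qquad \Delta(\phi):=\Delta_U(\phi),\qquad e(\phi):=I(\phi)-U(t).$$
Thus $e(\phi)$ is the excess cost of $\phi$ at the end, and $\Delta(\phi)$ is its largest excess cost along the way. A minimizer has $e(\phi)=0$, but it may have $\Delta(\phi)>0$.

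\subsection{Main results}

Under Assumption~\ref{B}, define on $K$
$$\lambda:=-\frac{2\,b\cdot\nabla\xi}{\nabla\xi\cdot a\nabla\xi}>0,\qquad \tilde b:=b+\lambda\,a\nabla\xi,\qquad v:=\frac{\tilde b}{\tilde b\cdot\nabla\xi}.$$
The field $\tilde b$ is the mirror image of $b$ in the level sets of $\xi$, for the metric $a^{-1}$. In particular $\tilde b\cdot\nabla\xi=-b\cdot\nabla\xi>0$. The \emph{mirror curve} $(x_t)_{t\le T}$ and its cost are given by
$$\frac{dx_t}{dt}=v(x_t),\quad x_0=y_0,\qquad J_0(t):=\int_0^t\lambda(x_s)\,ds.$$
Note that $\xi(x_t)=t$.

\begin{The}[Subexponential sample size]\label{thm:mirror}
Under Assumptions~\ref{A} and~\ref{B}, if $\alpha=0$, then
$$\sup_{t\le T}\max_{n\le N}|X_t^n-x_t|\xrightarrow{\ \P\ }0\qquad\text{and}\qquad \sup_{t\le T}\big|\eps\ln p_t^N+c_NJ_0(t)\big|\xrightarrow{\ \P\ }0.$$
\end{The}

So $2$ particles and $e^{1/\sqrt\eps}$ particles follow the same curve. It is determined by local data, and in general it is not the most likely path.

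\begin{Cor}\label{cor:mirror}
In the setting of Theorem~\ref{thm:mirror}, one has $J_0\ge U$.
\begin{enumerate}[(i)]
\item If $J_0(T)=U(T)$ and $N\to\infty$, then $\eps\ln(p_T^N/p_T)\to0$ in probability.
\item If $J_0(T)>U(T)$, there is $c>0$ such that $p_T^N\le e^{-c/\eps}p_T$ w.h.p.
\item Case (ii) occurs as soon as $\nabla\lambda(x_t)$ and $\nabla\xi(x_t)$ are linearly independent for some $t\in[0,T]$.
\end{enumerate}
\end{Cor}

With exponentially many particles, the system can keep a path whose cost temporarily exceeds that of the bulk, provided that the gap stays below $\alpha$. Let $\calS_\alpha$ be the set of continuous nondecreasing functions $J$ on $[0,T]$ with $J(0)=0$ such that, for all $t\in[0,T]$,
\begin{equation}\label{delay}
\inf_{\phi\in\calP_t,\ \Delta_J(\phi)\le\alpha}I(\phi)\ \le\ J(t)\ \le\ \inf_{\phi\in\calP_t,\ \Delta_J(\phi)<\alpha}I(\phi).
\end{equation}
This is an equation with delay: for a path of cost $J(t)$, the constraint is automatically met at the levels $s$ where $J(s)>J(t)-\alpha$.

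\begin{The}[Exponential sample size]\label{thm:delay}
Under Assumption~\ref{A}, the set $\calS_\alpha$ is not empty, and the uniform distance from $J^\eps$ to $\calS_\alpha$ tends to $0$ in probability. If $\alpha>0$ and, for some $J\in\calS_\alpha$, the two infima in \eqref{delay} agree at every level, then $\calS_\alpha=\{J\}$.
\end{The}

We now define the critical exponents. Let $\calM_t$ be the set of minimizers of $I$ on $\calP_t$. Let $\calV$ be the set of paths that attain
$$V:=\max_{\phi\in\calP_T}\{\Delta(\phi)-2e(\phi)\}.$$
In our notation, $V$ is the exponential rate of $\sigma^2/p_T^2$ found in \cite{cmr}. Put
$$\underline\alpha_1:=\sup_{t\le T}\inf_{\calM_t}\Delta,\qquad \overline\alpha_1:=\sup_{t\le T}\sup_{\calM_t}\Delta,\qquad \underline\alpha_2:=\inf_{\calV}\Delta,\qquad \overline\alpha_2:=\sup_{\calV}\Delta.$$
When the optimal paths are unique, the lower and upper values coincide. Finally, set
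$$\beta_t(\alpha):=\min_{\phi\in\calP_t}\Big\{e(\phi)+\tfrac12\big(\alpha-\Delta(\phi)\big)_+\Big\}.$$
The extrema defining $V$ and $\beta_t(\alpha)$ are attained, by Lemma~\ref{lem:compact} below.

\begin{The}[Critical sample sizes]\label{thm:crit}
Let Assumption~\ref{A} hold, and suppose that $U(T)>0$.
\begin{enumerate}[(i)]
\item For every $\eta>0$, one has $|p_T^N/p_T-1|\le e^{-(\beta_T(\alpha)-\eta)/\eps}$ w.h.p.
\item If $\alpha>\overline\alpha_1$, then $\sup_{t\le T}|p_t^N/p_t-1|\to0$ in probability. If $\alpha<\underline\alpha_1$, there is $c>0$ such that $\inf_{t\le T}p_t^N/p_t\le e^{-c/\eps}$ w.h.p.
\item If $\alpha>\max(\overline\alpha_1,\overline\alpha_2)$, then, with $\sigma=\sigma(\eps)$ given by \eqref{sigma},
$$\frac{\sqrt N}{\sigma}\,(p_T^N-p_T)\xrightarrow{\ \mathcal D\ }\calN(0,1).$$
If $\alpha<\underline\alpha_2$, the same quantity tends to $0$ in probability.
\end{enumerate}
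\end{The}

\begin{Rem}
The Central Limit Theorem predicts a relative error with exponent $(\alpha-V)/2$. This is the formula for $\beta_T(\alpha)$ without the positive part. The two differ when the paths that carry the variance are too rare to be sampled. Note also that $\underline\alpha_2\ge V\ge\sup_{\calM_T}\Delta$, and that $\beta_T(\alpha)>0$ as soon as $\alpha>\sup_{\calM_T}\Delta$.
\end{Rem}

\begin{Rem}\label{rem:pos}
Under Assumption~\ref{B}, $J_0\ne U$ implies $\underline\alpha_1>0$. Indeed, any $J\in\calS_\alpha$ satisfies $J\ge U$, hence $\Delta_J\le\Delta$. If $\underline\alpha_1=0$, then \eqref{delay} gives $\calS_\alpha=\{U\}$ for every $\alpha>0$. A diagonal argument then provides a subexponential $N$ with $J^\eps\to U$, and Theorem~\ref{thm:mirror} yields $J_0=U$.
\end{Rem}

\begin{Rem}[What is not proved]
Assumption~\ref{A} excludes equilibria from $K$, so the crossing of a saddle point is not covered. We do not prove that \eqref{delay} always has a single solution. Part (i) of Theorem~\ref{thm:crit} is only an upper bound, and part (iii) is silent for $\alpha$ between $\underline\alpha_2$ and $\max(\overline\alpha_1,\overline\alpha_2)$.
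\end{Rem}

\subsection{Example: exit of an Ornstein-Uhlenbeck process from a disc}

Take $d=2$, $a=\mathrm{Id}$ and, near the annulus $K$, $b(x)=-(x_1,2x_2)$ and $\xi(x)=\ln|x|$. Both assumptions hold, and $\lambda(x)=2x_1^2+4x_2^2$. The field $\tilde b$ has the angular component of $b$ and the opposite radial component, so it leaves the axes invariant.

The gradients of $\lambda$ and $\xi$ are parallel only on the axes. If $y_0$ is not on an axis, then for every $T>0$ and every subexponential $N$, the algorithm is wrong by an exponential factor.

If $y_0=(0,1)$, the mirror curve is the vertical axis, and $J_0(T)=2e^{2T}-2$. The drift is a gradient, so every path of $\calP_T$ costs at least the increase of $x_1^2+2x_2^2$, which is at least $e^{2T}-2$. Following the unit circle and then the horizontal axis costs $e^{2T}+O(1)$. Hence $U(T)=e^{2T}+O(1)$. For large $T$, and subexponential $N\to\infty$, the algorithm returns roughly $p_T^2$ instead of $p_T$ on the logarithmic scale.

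\section{Proof}\label{sec:proof}

\subsection{Overview}

We first show that $X$ is killed with an intensity at most of order $1/\eps$, close to $\lambda(X_t)/\eps$ under Assumption~\ref{B}. A line of descent can then leave the mirror curve only by outbreeding the other particles. When $\alpha=0$, a family with such an advantage would fill the whole population almost at once, so no advantage can last. This gives Theorem~\ref{thm:mirror}.

For the other two theorems, we cut the space of trajectories into finitely many tubes. The contribution of each tube is controlled by its mean when the tube is not sampled, and by an $L^2$-estimate when it is. The Central Limit Theorem comes from a product martingale, in the spirit of McLeish \cite{mcl}.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $b,a,\xi,T$, and $\eps$ is small enough. We put
$$H(x,w):=b(x)\cdot w+\tfrac12\,w\cdot a(x)w,$$
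and we let $\calG_t$ be the $\sigma$-field of the diffusion at time $S_t\wedge\theta$. By ellipticity, $S_T\wedge\theta$ is finite, and $\xi(Y)$ exceeds a given level immediately after reaching it. Hence $X$ is a c\`adl\`ag strong Markov process, and $t\mapsto S_t\wedge\theta$ is almost surely continuous at each fixed level.

\subsection{The killing intensity}

\begin{Lem}\label{lem:int}
The following holds for any starting point with level in $[0,T]$.
\begin{enumerate}[(i)]
\item The killing time has a predictable intensity $k_t$, and $\eps k_t\le C$.
\item Under Assumption~\ref{B}, for every $\delta>0$ and $\eps$ small enough, $|\eps k_t-\lambda(X_t)|\le\delta$ for almost every $t<\tau_\partial$.
\item Under Assumption~\ref{B}, there is $\kappa_0>0$ with the following property. For $0<\kappa\le\kappa_0$ and a unit vector $\bn$, let
$$F_t:=\un_{t<\tau_\partial}\exp\Big(\frac\kappa\eps\,\bn\cdot\Big(X_t-\int_0^tv(X_s)\,ds\Big)\Big).$$
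Then $F_t+\eps^{-1}\int_0^t(\lambda(X_s)-C\kappa^2)F_s\,ds$ is a supermartingale for $\eps$ small enough.
\end{enumerate}
\end{Lem}

\begin{proof}
We write the proof for a start at level $0$, the other cases being identical. Let $m_r:=m_r(Y)$. For a smooth function $\psi(x,m)$, put $E_r:=\exp(\psi(Y_r,m_r)/\eps)$. Up to time $S_T\wedge\theta$, It\^o's formula gives
\begin{equation}\label{ito}
dE_r=\frac{E_r}{\eps}\Big\{\big(H(Y_r,\nabla_x\psi)+O(\eps)\big)\,dr+\partial_m\psi\,dm_r\Big\}+d(\text{local martingale}).
\end{equation}
The measure $dm_r$ is carried by $\{\xi(Y_r)=m_r\}$, and $\int_0^{S_t\wedge\theta}f(Y_r)\,dm_r=\int_0^{t\wedge\tau_\partial}f(X_s)\,ds$ for continuous $f$.

\emph{Upper bounds.} Let $\mu$ be smooth and positive on $K$, with $H(x,\mu\nabla\xi)>0$ on $K$, and take $\psi:=\mu(x)(\xi(x)-m)$. There is $\rho\in(0,1)$ such that $H(x,\nabla_x\psi)$ is bounded below by a positive constant when $0\le m-\xi(x)\le\rho$. Put $\iota:=\exp(-\rho\min_K\mu/\eps)$, so that $E_r>\iota$ implies $m_r-\xi(Y_r)<\rho$. By \eqref{ito} and Tanaka's formula,
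$$(E_r-\iota)_++\frac1\eps\int_0^r\mu(Y_u)\,dm_u$$
is a bounded submartingale. Its first term equals $1-\iota$ at time $S_t$, and $0$ at time $\theta$. By optional stopping, $(1-\iota)\un_{t<\tau_\partial}+\eps^{-1}\int_0^{t\wedge\tau_\partial}\mu(X_s)\,ds$ is a submartingale. The compensator of $\un_{\tau_\partial\le t}$ therefore has a density $k_t\le\mu(X_t)/(\eps(1-\iota))$.

A large constant $\mu$ gives (i). Under Assumption~\ref{B},
$$H(x,\mu\nabla\xi)=\tfrac12\,\mu(\mu-\lambda)\,\nabla\xi\cdot a\nabla\xi,$$
and $\mu:=\lambda+\delta/2$ gives the upper bound in (ii).

\emph{Lower bounds.} Assume~\ref{B} and put $\mu_0:=\frac12\min_K\lambda$. Let $g$ and $\mu$ be smooth functions such that, on $K$,
\begin{equation}\label{Hneg}
H(x,\nabla g+\mu_0\nabla\xi)<0\qquad\text{and}\qquad H(x,\nabla g+\mu\nabla\xi)<0.
\end{equation}
With $\chi(z):=\rho(e^{z/\rho}-1)$, take
$$\psi:=g(x)+\mu_0(\xi(x)-m)+(\mu(x)-\mu_0)\,\chi(\xi(x)-m).$$
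For $z\le0$ one has $0<\chi'\le1$ and $|\chi|\le\rho$. So $\nabla_x\psi$ is within $O(\rho)$ of a convex combination of the two vectors in \eqref{Hneg}. Since $H$ is convex in its second variable, the $dr$ term in \eqref{ito} is negative for $\rho$, then $\eps$, small enough. On $\{\xi=m\}$ one has $\psi=g$ and $\partial_m\psi=-\mu$. Stop at $S_t\wedge\theta$ and subtract the nondecreasing process $E_\theta\un_{\tau_\partial\le t}$. With $G_t:=\un_{t<\tau_\partial}e^{g(X_t)/\eps}$, we obtain that
\begin{equation}\label{superm}
G_t+\frac1\eps\int_0^t\mu(X_s)G_s\,ds\quad\text{is a supermartingale.}
\end{equation}
The choice $g=0$, $\mu=\lambda-\delta$, with $\delta$ small, gives the lower bound in (ii).

For (iii), take $g(x):=\kappa\,\bn\cdot x$ and $\mu:=\lambda-\kappa\,\bn\cdot v-C\kappa^2$. Put $w:=\kappa\bn+(\mu-\lambda)\nabla\xi$. As $H(x,\lambda\nabla\xi)=0$,
$$H(x,\nabla g+\mu\nabla\xi)=\tilde b\cdot w+\tfrac12w\cdot aw=-C\kappa^2\,\tilde b\cdot\nabla\xi+\tfrac12w\cdot aw.$$
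The last term is $O(\kappa^2+C^2\kappa^4)$. Hence \eqref{Hneg} holds if $C$ is large and then $\kappa_0$ is small. An integration by parts turns \eqref{superm} into (iii).
\end{proof}

Let $k^n_t$ be the intensity of particle $n$, and $\bar k_t:=\frac1N\sum_nk^n_t$. By (i), the system does not explode, two particles are never killed together, and
\begin{equation}\label{dp}
0\le-dp_t\le C\eps^{-1}p_t\,dt.
\end{equation}
The martingale $\calN_t-\int_0^t\bar k_s\,ds$ has variance at most $C/(N\eps)$, so that
\begin{equation}\label{count}
\sup_{t\le T}\Big|\eps\calN_t-\int_0^t\eps\bar k_s\,ds\Big|\xrightarrow{\ \P\ }0.
\end{equation}

\subsection{Subexponential sample size}

In this section Assumption~\ref{B} holds and $\alpha=0$. Let $X^n_{s,t}$ be the position at level $s\le t$ of the ancestor of $X^n_t$. We measure the deviation from the mirror flow, and the spread of the killing rates, by
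$$D^n_{s,t}:=X^n_t-X^n_{s,t}-\int_s^tv(X^n_{u,t})\,du,\qquad \omega_t:=\max_n\lambda(X^n_t)-\min_n\lambda(X^n_t).$$

\begin{Lem}\label{lem:dev}
Fix $s\in[0,T]$, $0<\kappa\le\kappa_0$ and $\eta>0$. W.h.p., for all $t\in[s,T]$ and all $n$,
$$\kappa\,|D^n_{s,t}|_\infty\le\int_s^t\omega_u\,du+C\kappa^2(t-s)+\eta.$$
\end{Lem}

\begin{proof}
Let $\bn$ be a coordinate vector or its opposite, and put $F^n_t:=\exp(\kappa\,\bn\cdot D^n_{s,t}/\eps)$. Lemma~\ref{lem:int}(iii) accounts for the motion and the killing of particle $n$. In addition, this particle is copied with intensity
$$\frac1{N-1}\sum_{m\ne n}k^m_t\le\frac{\lambda(X^n_t)+\omega_t+\kappa^2}{\eps},$$
by Lemma~\ref{lem:int}(ii). The terms in $\lambda(X^n_t)$ cancel, and
$$\exp\Big(-\frac1\eps\int_s^t(\omega_u+C\kappa^2)\,du\Big)\sum_nF^n_t$$
is a nonnegative supermartingale started from $N$. It exceeds $e^{\eta/\eps}$ with probability at most $Ne^{-\eta/\eps}$, which tends to $0$.
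\end{proof}

The next lemma is the key step. It says that a family which survives has, on average, the same killing rate as the population.

\begin{Lem}\label{lem:neutral}
Fix $s<s'$, and select some of the particles at level $s$, in a way that depends only on the past. Let $Z_t$ be the number of their descendants at level $t$, and $\hat k_t$ the mean intensity of these descendants. Then
$$\un_{Z_{s'}>0}\int_s^{s'}\eps(\bar k_t-\hat k_t)\,dt\xrightarrow{\ \P\ }0.$$
\end{Lem}

\begin{proof}
The process $Z$ jumps by $+1$ and $-1$ with respective intensities
$$k^+=\frac{Z}{N-1}\,(N\bar k-Z\hat k),\qquad k^-=\frac{N-Z}{N-1}\,Z\hat k.$$
By Lemma~\ref{lem:int}(ii), both lie between $c$ and $C$ times $Z(N-Z)/(\eps(N-1))$. Put $\vartheta:=c/(2C)$. The bounded process $\vartheta^{Z}$ has drift
$$\vartheta^{Z-1}(1-\vartheta)(k^--\vartheta k^+)\ge\frac{c}{4\eps}\,\vartheta^{Z}\,\un_{0<Z<N}.$$
Consequently $\E\int_s^{s'}\vartheta^{Z_t}\un_{0<Z_t<N}\,dt\le C\eps$. For every integer $j$, splitting according to whether $Z_t\le j$ gives
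$$\E\int_s^{s'}\frac{\un_{0<Z_t<N}}{Z_t}\,dt\le C\eps\,\vartheta^{-j}+\frac Tj.$$
Hence the left-hand side tends to $0$.

Now let $L_t:=\sum_{i=1}^{Z_t}1/i$, so that $0\le\eps L_t\le\eps(1+\ln N)\to0$. While $Z>0$, the drift of $L$ is
$$\frac{k^+}{Z+1}-\frac{k^-}{Z}=\frac{N}{N-1}(\bar k-\hat k)-\frac{k^+}{Z(Z+1)}.$$
The last term is at most $C\un_{0<Z<N}/(\eps Z)$, so $\eps$ times its integral tends to $0$ in probability. The martingale part of $L$ has bracket at most $C/\eps$, so $\eps$ times this martingale also tends to $0$. The lemma follows.
\end{proof}

\begin{Lem}\label{lem:spread}
One has $\sup_{t\le T}\omega_t\to0$ in probability.
\end{Lem}

\begin{proof}
Divide $[0,T]$ into windows of equal length $h$, independent of $\eps$. Apply Lemma~\ref{lem:dev} in each window, with $\kappa=\kappa_0$, $\eta=h$ and the bound $\omega\le C$. W.h.p., every particle stays within $Ch$ of its ancestor at the beginning of the current window.

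Consider a window $[s,s+h]$. Sort the particles at level $s$ into classes according to the value $i$ of $\lfloor\lambda(X^n_s)/h\rfloor$. The number of classes is bounded independently of $\eps$. W.h.p., the descendants of class $i$ satisfy $|\eps\hat k_t-ih|\le Ch$ in the window. By Lemma~\ref{lem:neutral}, w.h.p., every class that still has descendants at level $s+h$ satisfies
$$\Big|ih-\frac1h\int_s^{s+h}\eps\bar k_t\,dt\Big|\le Ch.$$
The integral does not depend on $i$. Hence $\omega_{s+h}\le Ch$, and then $\omega\le Ch$ throughout the next window, with a larger constant. The same bound holds in the first window because $\omega_0=0$. None of these constants depends on $h$ or on the window, and $h$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Lemma~\ref{lem:spread} and Lemma~\ref{lem:dev}, with $s=0$ and $\eta=\kappa^2$, show that $\sup_{t,n}|D^n_{0,t}|\le C\kappa$ w.h.p., for every small $\kappa$. Since $v$ is Lipschitz on $K$, Gronwall's lemma along each ancestral line gives the first convergence. Then $\eps\bar k_t$ is uniformly close to $\lambda(x_t)$ by Lemma~\ref{lem:int}(ii), and \eqref{count} gives the second one.
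\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mirror}]
Expanding the square gives, for every path $\phi$ in $K$,
\begin{equation}\label{square}
I(\phi)=\int_0^r\lambda(\phi)\,\nabla\xi(\phi)\cdot\dot\phi+\frac12\int_0^r(\dot\phi-\tilde b(\phi))\cdot a(\phi)^{-1}(\dot\phi-\tilde b(\phi)).
\end{equation}
The solution of $\dot\phi=\tilde b(\phi)$, $\phi_0=y_0$, stopped at level $t$, thus has action $J_0(t)$. Hence $J_0\ge U$, and (i) and (ii) follow from Theorem~\ref{thm:mirror} and Lemma~\ref{lem:U}.

For (iii), take $t=T$ and replace this solution by $\phi+\eta\zeta$, where $\zeta$ is smooth with compact support in $(0,r)$. For small $|\eta|$, the new path is in $\calP_T$. The second integral in \eqref{square} is $O(\eta^2)$. The derivative of the first one at $\eta=0$ is
$$\int_0^r\zeta\cdot\big((\nabla\xi\cdot\dot\phi)\,\nabla\lambda-(\nabla\lambda\cdot\dot\phi)\,\nabla\xi\big).$$
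Since $\nabla\xi\cdot\dot\phi>0$, this is nonzero for some $\zeta$. So $\phi$ is not a minimizer.
\end{proof}

\subsection{$L^2$-estimate}

From now on, only Assumption~\ref{A} is used. A branching copies the whole diffusion trajectory of the parent, and $X_t$ or $X^n_t$ will also stand for this trajectory up to time $S_t$. A \emph{test function at level $t$} is a bounded nonnegative measurable function $\ph$ of such a trajectory, with $\ph(\partial)=0$. We put
$$\gamma_t(\ph):=\E[\ph(X_t)],\qquad \gamma^N_t(\ph):=\frac{p^N_t}{N}\sum_n\ph(X^n_t).$$
For $s\le t$, let $f_s:=Q^{t-s}\ph$, so that $f_s(X_s)=\E[\ph(X_t)\,|\,\calG_s]$.

Martingales of the diffusion are continuous, so $f_s(X_s)$ has a c\`adl\`ag version without fixed discontinuities. Between two branchings, the processes $f^n_s:=f_s(X^n_s)$ are thus independent bounded martingales, each of which drops to $0$ if its particle is killed. No two of them jump together, and none jumps when another particle is killed. Define
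$$M_s:=\gamma^N_s(f_s),\qquad W_s:=\gamma^N_s(f_s^2).$$
A rebirth multiplies $\sum_nf^n_s$ by $N/(N-1)$ on average, and it multiplies $p^N_s$ by $(N-1)/N$. Hence $M$ is a martingale, as in \cite{v14,cdgr}, and
\begin{equation}\label{unbiased}
\E[\gamma^N_t(\ph)]=M_0=\gamma_t(\ph).
\end{equation}
The same property, applied to the test functions $f_s^2$, and Jensen's inequality show that $W$ is a submartingale.

The following estimate separates diagonal from off-diagonal terms, as is done in discrete time in \cite{cdg}.

\begin{Lem}\label{lem:L2}
Let $q$ be a positive continuous function with $q_0\ge1$, and let $\zeta:=\inf\{s,\ p^N_s>q_s\}$. If $q_sf_s\le\sfb$ for all $s\le t$, where $\sfb$ is a constant, then
$$\E\Big[\sup_{s\le t\wedge\zeta}(M_s-M_0)^2\Big]\le\frac{C\,\sfb\,M_0}{N\eps}.$$
\end{Lem}

\begin{proof}
Write $M^2=P+p^NW/N$, where $P:=(p^N/N)^2\sum_{n\ne m}f^nf^m$. Up to $\zeta$, one has $p^NW\le\sfb M$. Between branchings, $P$ is a martingale, and $P_0\le M_0^2$.

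Consider a branching, and let $\Sigma_1$ and $\Sigma_2$ be the sums of $f^n$ and $(f^n)^2$ over the $N-1$ survivors. After the killing, the sum over pairs is $\Sigma_1^2-\Sigma_2$. The rebirth adds $2\Sigma_1^2/(N-1)$ to it on average, and
$$\Big(1-\frac1N\Big)^2\Big(\Sigma_1^2-\Sigma_2+\frac{2\Sigma_1^2}{N-1}\Big)\le\Sigma_1^2-\Sigma_2+\frac{2\Sigma_2}{N}.$$
A rebirth at a level $s\le\zeta$ thus increases $P$ on average by at most $2p^N_{s^-}W_{s^-}/N^2\le2\sfb M_{s^-}/N^2$. Branchings have intensity at most $CN/\eps$, and $\E[M_s]=M_0$. Therefore
$$\E[M_{t\wedge\zeta}^2]\le M_0^2+\frac{2CT\,\sfb M_0}{N\eps}+\frac{\sfb M_0}{N},$$
and Doob's inequality concludes.
\end{proof}

We will often work on the event
$$\Omega_\eps:=\{p^N_s\le\eps^{-2}p_s\ \text{for all } s\le T\}.$$
By \eqref{dp}, the ratio $p^N_s/p_s$ grows by at most a constant factor over an interval of length $\eps$. Markov's inequality and \eqref{unbiased}, at the multiples of $\eps$, give $\P(\Omega_\eps)\ge1-C\eps$.

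\subsection{Tubes}

Let $\calJ$ be the compact set of nondecreasing $C_0$-Lipschitz functions on $[0,T]$ that vanish at $0$. We choose $C_0$ so large that $U\in\calJ$ and, by \eqref{count}, the uniform distance from $J^\eps$ to $\calJ$ tends to $0$ in probability.

For a path $\phi$ of duration $r$, a radius $\rho>0$ and $u\le r$, define the events
$$\calT_u(\phi):=\Big\{\max_{[0,u]}|Y-\phi|<\rho\Big\},\qquad \calT(\phi):=\calT_r(\phi).$$
The next three lemmas are proved in Section~\ref{sec:app}.

\begin{Lem}\label{lem:compact}
Let $J\in\calJ$. Any sequence in $\calP_t$ with bounded action has a subsequence $(\phi^j)$ and a limit $\phi\in\calP_t$ such that $\Phi(\phi)\le\liminf_j\Phi(\phi^j)$ for each of the functionals $\Phi=I$, $\Phi=\Delta_J$ and $\Phi=I-\Delta_J$.
\end{Lem}

\begin{Lem}\label{lem:tube}
Let $\phi\in\calP_t$ and $\eta>0$. If $\rho$, and then $\eps$, are small enough, then:
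\begin{enumerate}[(i)]
\item $\P(\calT(\phi)\cap\{\tau_\partial>t\})\ge e^{-(I(\phi)+\eta)/\eps}$;
\item $\P(\calT_u(\phi))\le e^{-(I_u(\phi)-\eta)/\eps}$ for all $u\le r$;
\item for all $J\in\calJ$ and $s\le T$, on the event $\{\tau_\partial>s\}$,
$$e^{-J(s)/\eps}\,\P(\calT(\phi)\,|\,\calG_s)\le e^{(\Delta_J(\phi)-I(\phi)+\eta)/\eps}.$$
\end{enumerate}
\end{Lem}

\begin{Lem}\label{lem:cover}
Let $t\le T$ and $R>0$, and assign a radius to each path of $\calP_t$. There are $\delta>0$ and finitely many paths $\phi_i\in\calP_t$, with $I(\phi_i)\le R$, that reach level $t$ only at their final time, and such that
$$\limsup_{\eps\to0}\eps\ln\P\Big(\{\tau_\partial>t-\delta\}\setminus\bigcup_i\calT(\phi_i)\Big)\le-R.$$
\end{Lem}

\subsection{The equation with delay}

\begin{Pro}\label{pro:local}
If $J\in\calJ\setminus\calS_\alpha$, there is $\delta>0$ such that $\P(\|J^\eps-J\|_\infty\le\delta)\to0$.
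\end{Pro}

\begin{proof}
One of the two inequalities in \eqref{delay} fails at some level $t>0$.

\emph{The right inequality fails.} There are $\phi\in\calP_t$ and $\eta>0$ such that $\Delta_J(\phi)+3\eta<\alpha$ and $I(\phi)+2\eta<J(t)$. Take a tube as in Lemma~\ref{lem:tube}, and let $\ph:=\un_{\tau_\partial>t}\,\P(\calT(\phi)|\calG_t)$. Apply Lemma~\ref{lem:L2} with $q_s:=e^{-(J(s)-\eta)/\eps}$. By Lemma~\ref{lem:tube},
$$M_0\ge e^{-(I(\phi)+\eta)/\eps},\qquad\text{and we may take}\quad \sfb=e^{(\Delta_J(\phi)-I(\phi)+2\eta)/\eps}.$$
Hence
$$\P(\zeta\ge t,\ M_t\le M_0/2)\le\frac{C\,\sfb}{N\eps M_0}\longrightarrow0.$$
But $\|J^\eps-J\|_\infty\le\eta$ implies $\zeta\ge t$ and $M_t\le p^N_t\le q_t\le M_0/2$.

\emph{The left inequality fails.} Choose $R$ strictly between $J(t)$ and the left-hand side of \eqref{delay}. Let $\phi\in\calP_t$ have action at most $R$ and reach level $t$ only at its final time. Then $\Delta_J(\phi)>\alpha$. By continuity, there are a time $u$, a level $s$ and $\eta>0$, all depending on $\phi$, such that
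$$m_u(\phi)<s<t,\qquad I_u(\phi)>\alpha+J(s)+3\eta.$$
Give $\phi$ a radius so small that Lemma~\ref{lem:tube}(ii) holds, and that $\calT_u(\phi)$ implies $S_s\ge u$. Then $\un_{\calT_u(\phi)}$ defines a test function at level $s$. Lemma~\ref{lem:cover} selects finitely many such paths $\phi_i$, with their data $u_i,s_i,\eta_i$. Let $\delta$ be smaller than all the $\eta_i$ and than $(R-J(t))/3$, and work on the event $\{\|J^\eps-J\|_\infty\le\delta\}$.

If some particle at level $s_i$ has its trajectory in $\calT_{u_i}(\phi_i)$, then
$$\gamma^N_{s_i}(\un_{\calT_{u_i}(\phi_i)})\ge N^{-1}e^{-(J(s_i)+\delta)/\eps}.$$
By \eqref{unbiased} and Markov's inequality, this has probability at most $Ne^{-(\alpha+\eta_i)/\eps}$, which tends to $0$.

If this happens for no $i$, then $p^N_t=\gamma^N_t(\ph)$, where $\ph$ is the indicator of avoiding all the $\calT_{u_i}(\phi_i)$. Now $\gamma_t(\ph)\le e^{-(R-\delta)/\eps}$ by Lemma~\ref{lem:cover}, whereas $p^N_t\ge e^{-(J(t)+\delta)/\eps}$. By Markov's inequality again, the probability of this case tends to $0$.
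\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
For $\eta>0$, the functions of $\calJ$ at distance at least $\eta$ from $\calS_\alpha$ form a compact set, equal to $\calJ$ if $\calS_\alpha$ is empty. Cover it by finitely many balls of radius $\delta/2$, with $\delta$ given at each center by Proposition~\ref{pro:local}. Since $J^\eps$ approaches $\calJ$, the first two assertions follow.

Let $J$ be as in the last assertion and let $J'\in\calS_\alpha$. Let $t_0$ be the largest level such that $J=J'$ on $[0,t_0]$, and suppose that $t_0<T$. For a path with $I(\phi)<J(t_0)+\alpha$, the constraints in \eqref{delay} hold strictly at the times $u$ where $m_u(\phi)\ge t_0$, both for $J$ and for $J'$. At the other times, they are the same for $J$ and $J'$. For $t$ slightly larger than $t_0$ we have $J(t)<J(t_0)+\alpha$. Both infima for $J'$ are then equal to $J(t)$, so $J'(t)=J(t)$. This contradicts the choice of $t_0$.
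\end{proof}

\subsection{Error bound and consistency}\label{sec:error}

Fix $t\le T$ and a small $\eta>0$. Apply Lemma~\ref{lem:cover} with $R:=2U(T)+\alpha+1$ and the radii of Lemma~\ref{lem:tube}. We obtain paths $\phi_1,\dots,\phi_k$ and a number $\delta$, which we may take smaller than $\eta$. Let
$$E_i:=\calT(\phi_i)\setminus\bigcup_{j<i}\calT(\phi_j)\quad(1\le i\le k),$$
and let $E_0$ be the complement of their union. For $t'\in[0,T]$ with $|t'-t|\le\delta$, the test functions $\ph_i:=\un_{\tau_\partial>t'}\,\P(E_i|\calG_{t'})$ add up to $1$ on living trajectories. By Lemmas~\ref{lem:U}, \ref{lem:tube} and~\ref{lem:cover}, uniformly in $t'$,
\begin{equation}\label{pieces}
\begin{gathered}
\gamma_{t'}(\ph_0)\le e^{-(R-\eta)/\eps},\qquad \gamma_{t'}(\ph_i)\le e^{-(I(\phi_i)-\eta)/\eps},\\
p_s\,Q^{t'-s}\ph_i\le\sfb_i:=e^{(\Delta(\phi_i)-I(\phi_i)+2\eta)/\eps}\qquad(i\ge1,\ s\le t').
\end{gathered}
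\end{equation}
From \eqref{unbiased}, and from Lemma~\ref{lem:L2} with $q=\eps^{-2}p$, we get for $i\ge1$
\begin{equation}\label{pieceerr}
\E\big[|\gamma^N_{t'}(\ph_i)-\gamma_{t'}(\ph_i)|\,\un_{\Omega_\eps}\big]\le\min\bigg(2\gamma_{t'}(\ph_i),\ \sqrt{\frac{C\,\sfb_i\,\gamma_{t'}(\ph_i)}{N\eps^3}}\bigg).
\end{equation}
The first of these two bounds also holds for $i=0$. The right-hand side of \eqref{pieceerr} is at most
$$\exp\Big(-\frac1\eps\Big(I(\phi_i)+\tfrac12(\alpha-\Delta(\phi_i))_+-2\eta\Big)\Big).$$
Sum over $i$, and use $p_{t'}\ge e^{-(U(t)+C\eta)/\eps}$ and $\beta_t(\alpha)\le\alpha/2$. This proves that, uniformly for $|t'-t|\le\delta$,
\begin{equation}\label{err}
\E\big[|p^N_{t'}/p_{t'}-1|\,\un_{\Omega_\eps}\big]\le e^{-(\beta_t(\alpha)-C\eta)/\eps}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(i) and (ii)]
Part (i) follows from \eqref{err} with $t'=t=T$ and Markov's inequality.

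If $\alpha>\overline\alpha_1$, then $\beta_t(\alpha)>0$ for every $t$, because the minimum is attained. By compactness of $[0,T]$, the left-hand side of \eqref{err} is at most $e^{-c/\eps}$ for all $t'\le T$, with some $c>0$ depending on $\alpha$. Hence $p^N/p\to1$ in probability, uniformly on a grid of mesh $\eps^2$. Monotonicity and \eqref{dp} extend this to $[0,T]$.

If $\alpha<\underline\alpha_1$, there is a level at which every minimizer has $\Delta>\alpha$. By Lemma~\ref{lem:compact}, the left inequality in \eqref{delay} fails there for $J=U$. Proposition~\ref{pro:local} gives $\delta>0$ such that $\|J^\eps-U\|_\infty>\delta$ w.h.p. On $\Omega_\eps$ we have $J^\eps\ge U-o(1)$ uniformly. Hence $\sup(J^\eps-U)>\delta$ w.h.p., and Lemma~\ref{lem:U} concludes.
\end{proof}

\subsection{The asymptotic variance}

For a test function $\ph$ at level $T$, put $\ell:=-\ln p_T$ and $w_s:=\gamma_s(f_s^2)=\E[W_s]$. The function $w$ is continuous and nondecreasing, and $p_sw_s\ge M_0^2$ by the Cauchy-Schwarz inequality. The variance formula of \cite{cdgr} is
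\begin{align}
\sigma^2(\ph)&:=p_T^2\Var_{\eta_T}(\ph)+M_0^2\ell-2\int_0^T\Var_{\eta_s}(f_s)\,p_s\,dp_s\nonumber\\
&\phantom{:}=p_Tw_T-M_0^2-2\int_0^Tw_s\,dp_s-M_0^2\ell,\label{sigphi}
\end{align}
where $\eta_s$ is now the conditional law of the trajectory. The first line shows that $\sigma(\cdot)$ is a seminorm and that $\sigma(\un)=\sigma$. We have $-\int_0^Tw\,dp\ge M_0^2\ell$, and $\ell\ge1$ for small $\eps$ because $U(T)>0$. The second line therefore gives, for all $s\le T$,
\begin{equation}\label{sigbounds}
M_0^2\ell\le-\int_0^Tw\,dp\le\sigma^2(\ph),\qquad p_sw_s\le p_Tw_T-\int_0^Tw\,dp\le2\sigma^2(\ph).
\end{equation}
It also shows that if $p_sf_s\le\sfb$ for all $s$, then
\begin{equation}\label{sigupper}
\sigma^2(\ph)\le(1+2\ell)\,\sfb\,M_0.
\end{equation}

We only need the lower half of the asymptotics of \cite{cmr}. Here is a short proof in our setting.

\begin{Lem}\label{lem:V}
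One has $\liminf\eps\ln\sigma^2\ge V-2U(T)$.
\end{Lem}

\begin{proof}
Take $\ph=\un$. If $V=0$, use $\sigma^2\ge p_T^2$. Otherwise, let $\phi\in\calV$ and let $u$ attain the maximum defining $\Delta(\phi)$. Then $U(m_u(\phi))<U(T)$, since equality would give $\Delta(\phi)\le e(\phi)$ and $V\le0$. Choose $s>m_u(\phi)$ such that $U(s)<U(T)$ and $U(s)\le U(m_u(\phi))+\eta$. For a small radius, $\calT_u(\phi)$ implies $S_s\ge u$, so that
$$\P(\calT(\phi)\cap\{\tau_\partial>T\})\le\E\big[\un_{\calT_u(\phi)}f_s(X_s)\big]\le\sqrt{\P(\calT_u(\phi))\,w_s}.$$
Lemma~\ref{lem:tube} yields $w_s\ge e^{-(2I(\phi)-I_u(\phi)+3\eta)/\eps}$. By \eqref{sigbounds} and Lemma~\ref{lem:U},
$$\sigma^2\ge w_s(p_s-p_T)\ge e^{(\Delta(\phi)-2I(\phi)-5\eta)/\eps}=e^{(V-2U(T)-5\eta)/\eps}.\qedhere$$
\end{proof}

\subsection{Central Limit Theorem}

We begin with test functions for which no single particle carries a significant part of the error.

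\begin{Pro}\label{pro:clt}
Suppose that $U(T)>0$ and $\alpha>\overline\alpha_1$. Let $\ph=\ph^\eps$ be test functions at level $T$ with $\varsigma:=\sigma(\ph)>0$. Assume that, for some $c>0$ and all $s\le T$,
$$p_sf_s\le\sfb:=e^{-c/\eps}\sqrt N\,\varsigma.$$
Then $G:=\sqrt N(M_T-M_0)/\varsigma$ converges in distribution to $\calN(0,1)$.
\end{Pro}

\begin{proof}
By Theorem~\ref{thm:crit}(ii), $p^N/p\to1$ uniformly in probability. In particular $\zeta:=\inf\{s,\ p^N_s>2p_s\}$ exceeds $T$ w.h.p. Note also that $N\to\infty$.

\emph{Step 1: the empirical variance.} We claim that
\begin{equation}\label{Sigma}
\Sigma:=p^N_TW_T-M_0^2-2\int_0^TW_{s^-}\,dp^N_s-\int_0^TM_{s^-}^2\,d\calN_s=\varsigma^2+o_\P(\varsigma^2).
\end{equation}
Apply Lemma~\ref{lem:L2} at level $s$ to the test function $f_s^2$, with $q=2p$. Since $Q^{s-u}(f_s^2)\le\sfb^2/(p_sp_u)$, we obtain with \eqref{sigbounds}
$$p_s\,\E\big[|W_s-w_s|\,\un_{s\le\zeta}\big]\le C\,\sfb\sqrt{\frac{p_sw_s}{N\eps}}\le C\eps^{-1/2}e^{-c/\eps}\varsigma^2.$$
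The compensator of $-dp^N_s$ is at most $C\eps^{-1}p^N_s\,ds$, and we also have \eqref{dp}. Hence the integrals of $|W_{s^-}-w_s|$ against $-dp^N_s$ and against $-dp_s$ are $o_\P(\varsigma^2)$, and so is $p_T|W_T-w_T|$. An integration by parts and \eqref{sigbounds} give
$$\Big|\int_0^Tw\,d(p^N-p)\Big|\le4\varsigma^2\sup_{s\le T}\Big|\frac{p^N_s}{p_s}-1\Big|=o_\P(\varsigma^2).$$
Next, Lemma~\ref{lem:L2} and $M_0\le\varsigma$ show that $\sup_s|M_s-M_0|/\varsigma$ is exponentially small w.h.p. Moreover $\calN_T/\ell\to1$ in probability, and $\ell\le C/\eps$. The last integral in \eqref{Sigma} is thus $M_0^2\ell+o_\P(\varsigma^2)$. Comparison with \eqref{sigphi} proves the claim.

We also need a bound at all levels. The process
$$A_s:=p_sW_s-\int_0^sW\,dp=W_0+\int_0^sp\,dW$$
is a nonnegative submartingale, with $\E[A_T]\le2\varsigma^2$. We have just seen that $(A_T-\E[A_T])/\varsigma^2\to0$ in probability. This holds in $L^1$ as well, since the variable is centered and bounded below by $-2$. Doob's inequality for $(A_s-3\varsigma^2)_+$ gives $\sup_sA_s\le4\varsigma^2$ w.h.p. Consequently, with
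$$B_s:=p^N_sW_s-\int_0^sW_{u^-}\,dp^N_u,$$
the stopping time $\zeta':=\zeta\wedge\inf\{s,\ B_s>12\varsigma^2\}$ exceeds $T$ w.h.p. Up to $\zeta'$, the upward jumps of $B$ are at most $(4\sfb^2+12\varsigma^2)/N$. Hence $B_{\zeta'\wedge T}\le13\varsigma^2$.

\emph{Step 2: a product martingale.} Fix $\nu\in\R$ and put
$$z:=\frac{\mathrm i\nu\sqrt N}{\varsigma},\qquad y^n_s:=\frac{z\,p^N_sf^n_s}{N},\qquad \Pi_s:=\prod_n(1+y^n_s).$$
The $y^n_s$ are purely imaginary, and $|y^n_s|\le\iota:=2|\nu|e^{-c/\eps}$ up to $\zeta$. Between branchings, $\Pi$ is a martingale, being a product of independent ones.

At the $j$-th branching, consider the values $y^n$ after the killing and before the rebirth, so that the killed particle has value $0$. Write $\langle\cdot\rangle$ for the average over the $N$ particles. On average over the choice of the parent, the rebirth multiplies $\Pi$ by
$$r_j:=(1+\langle y\rangle)\prod_n\Big(1-\frac{y^n}{N(1+y^n)}\Big)\ne0.$$
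Let $\calE_s$ be $\Pi_s$ divided by the product of the $r_j$ over the branchings up to level $s$. Then $\calE$ is a local martingale. In the Taylor expansion of $\ln r_j$ the first order terms cancel, and
\begin{equation}\label{taylor}
\ln r_j=\langle y^2\rangle-\tfrac12\langle y\rangle^2+O\big((\iota+N^{-1})\langle|y|^2\rangle\big).
\end{equation}
Just before the killing, at level $s$, one has
$$\langle y^2\rangle=\frac{z^2}{N}\,W_{s^-}\,(p^N_{s^-}-p^N_s),\qquad \langle y\rangle^2=\frac{z^2}{N}\,M_{s^-}^2\,(\calN_s-\calN_{s^-}).$$
The killing changes these two quantities by $O(\iota^2/N)$ and does not increase $\langle|y|^2\rangle$. The total effect of these changes is $O(\iota^2\calN_T)$, which tends to $0$ in probability. Furthermore, for $s\le\zeta$,
$$\ln\Pi_s=zM_s-\frac{z^2}{2N}\,p^N_sW_s\,(1+O(\iota)).$$
Use this at $s=0$, where $W_0=M_0^2$, and at $s=T$, and sum \eqref{taylor} over the branchings. As $z^2/N=-\nu^2/\varsigma^2$, we get
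\begin{equation}\label{final}
\frac{\calE_T}{\calE_0}=\exp\Big(\mathrm i\nu G+\frac{\nu^2\,\Sigma}{2\varsigma^2}+o_\P(1)\Big)=e^{\mathrm i\nu G+\nu^2/2}+o_\P(1).
\end{equation}

\emph{Step 3: conclusion.} We have $|\calE_0|\ge1$, $|\Pi_s|\le\exp(\frac12\sum_n|y^n_s|^2)$ and $|\ln r_j|\le C\langle|y|^2\rangle$. Hence, for $s\le\zeta'\wedge T$,
$$|\calE_s/\calE_0|\le\exp(C\nu^2B_s/\varsigma^2)\le e^{13C\nu^2}.$$
The variable $\calE_{\zeta'\wedge T}/\calE_0$ is thus bounded uniformly in $\eps$, and its mean is $1$. It equals $\calE_T/\calE_0$ w.h.p. By \eqref{final} and bounded convergence, $\E[e^{\mathrm i\nu G}]\to e^{-\nu^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(iii)]
Suppose first that $\alpha<\underline\alpha_2$, and let $\phi$ attain $\beta_T(\alpha)$. Then
$$\beta_T(\alpha)\ge e(\phi)+\tfrac12(\alpha-\Delta(\phi))\ge\tfrac12(\alpha-V).$$
The first inequality is strict if $\Delta(\phi)>\alpha$. Otherwise $\phi\notin\calV$, and the second one is strict. Part (i) and Lemma~\ref{lem:V} now give $\sqrt N(p^N_T-p_T)/\sigma\to0$ in probability.

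Suppose next that $\alpha>\max(\overline\alpha_1,\overline\alpha_2)$. There is $\kappa>0$ such that, for $\phi\in\calP_T$,
\begin{equation}\label{gap}
\Delta(\phi)-2e(\phi)\ge V-\kappa\quad\Longrightarrow\quad\Delta(\phi)\le\alpha-\kappa.
\end{equation}
Otherwise there would be a sequence minimizing $I+(I-\Delta)$ along which $\liminf\Delta\ge\alpha$. By Lemma~\ref{lem:compact}, it has a limit in $\calV$. Along the subsequence, $I$ and $I-\Delta$ both converge to their values at the limit, because each is lower semicontinuous and their sum converges. The limit would then have $\Delta\ge\alpha>\overline\alpha_2$, which is impossible.

Take the test functions $\ph_i$ of Section~\ref{sec:error}, with $t'=t=T$ and $\eta<\min(\kappa,1)/10$. Call an index $i\ge1$ \emph{dominant} if $\Delta(\phi_i)-2e(\phi_i)\ge V-\kappa$, and let $\ph$ be the sum of the dominant $\ph_i$.

If $i\ge1$ is not dominant, \eqref{pieces} and Lemma~\ref{lem:V} give
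$$\sfb_i\,\gamma_T(\ph_i)\le e^{-(\kappa-4\eta)/\eps}\sigma^2.$$
By \eqref{pieceerr} and \eqref{sigupper}, we obtain $\gamma^N_T(\ph_i)-\gamma_T(\ph_i)=o_\P(\sigma/\sqrt N)$ and $\sigma(\ph_i)=o(\sigma)$. The same two estimates hold for $i=0$, by \eqref{unbiased}, \eqref{sigupper} with $\sfb=1$, the choice of $R$, and $\sigma\ge p_T$. Hence $\sigma(\ph)/\sigma\to1$, and it is enough to prove the convergence for $\ph$.

If $i$ is dominant, \eqref{gap} gives
$$\Delta(\phi_i)-e(\phi_i)=\tfrac12\big(\Delta(\phi_i)-2e(\phi_i)\big)+\tfrac12\Delta(\phi_i)\le\tfrac12(V+\alpha-\kappa).$$
With Lemma~\ref{lem:V}, this yields $\sfb_i\le e^{-(\kappa/2-3\eta)/\eps}\sqrt N\sigma$. The number of indices does not depend on $\eps$, so Proposition~\ref{pro:clt} applies to $\ph$.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Preliminary on large deviations}

We use the Freidlin-Wentzell theorem in the following form (\cite{fw}, Chapter 5; \cite{dz}, Theorem 5.6.12 and Corollary 5.6.15). Fix a duration $r$ and a compact set $K'\subset\R^d$. The action $I_r$, extended by $+\infty$, is lower semicontinuous on $C([0,r],\R^d)$, and the sets $\{\phi_0\in K',\ I_r\le R\}$ are compact. For a closed set $\mathcal C$ and an open set $\mathcal O$ of paths,
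\begin{align*}
\limsup_{\eps\to0}\eps\ln\sup_{y\in K'}\P_y(Y\in\mathcal C)&\le-\inf\{I_r(\phi),\ \phi\in\mathcal C,\ \phi_0\in K'\},\\
\liminf_{\eps\to0}\eps\ln\P_{y_0}(Y\in\mathcal O)&\ge-\inf\{I_r(\phi),\ \phi\in\mathcal O,\ \phi_0=y_0\}.
\end{align*}

By Assumption~\ref{A} and compactness, there is $r_0$ such that no solution of $\dot x=b(x)$ stays in $K$ during $[0,r_0]$. The action of a path that does stay in $K$ during $[0,r_0]$ is therefore bounded below by a positive constant. By additivity, for every $R$ there is $\bar r(R)$ such that any path with action at most $R$ on $[0,\bar r(R)]$ leaves $K$ during this interval.

\subsection{Proof of Lemma~\ref{lem:compact}}

If the actions are at most $R$, the durations $r_j$ are at most $\bar r(R)$. Extend each path to $[0,\bar r(R)]$ by following $\dot x=b(x)$, which costs nothing. Along a subsequence, the paths converge uniformly and $r_j\to r$. The restriction $\phi$ of the limit to $[0,r]$ is in $\calP_t$, and $I(\phi)\le\liminf I(\phi^j)$.

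For $u<r$, lower semicontinuity gives $I_u(\phi)-J(m_u(\phi))\le\liminf\Delta_J(\phi^j)$. This extends to $u=r$ by continuity, and it is trivial if $r=0$. Finally, let $u_j$ attain $\Delta_J(\phi^j)$. After a further extraction, $u_j\to u$. Then
$$I(\phi^j)-\Delta_J(\phi^j)=\big(I(\phi^j)-I_{u_j}(\phi^j)\big)+J(m_{u_j}(\phi^j)).$$
By lower semicontinuity of the action on compact subintervals of $(u,r)$, the lower limit of this quantity is at least $I(\phi)-I_u(\phi)+J(m_u(\phi))\ge I(\phi)-\Delta_J(\phi)$.\qed

\subsection{Proof of Lemma~\ref{lem:tube}}

(i) The case $r=0$ is trivial. Let $(\Phi_s)$ be the flow of a smooth compactly supported field equal to $\nabla\xi/|\nabla\xi|^2$ on $K$, and put $\phi^\delta_u:=\Phi_{\delta u}(\phi_u)$. For small $\delta>0$, one has $\xi(\phi^\delta_u)=\xi(\phi_u)+\delta u$. So $\phi^\delta$ stays in $\{\xi>-1\}$ and ends in $\{\xi>t\}$. As $\delta\to0$, it converges to $\phi$ in $H^1$, and its action converges to $I(\phi)$. For small $\delta$, a neighborhood of $\phi^\delta$ is contained in $\calT(\phi)\cap\{\tau_\partial>t\}$. The large deviation lower bound concludes.

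(ii) Let $\eta'>0$. Choose times $0=u_0<\dots<u_k=r$ between which $I_u(\phi)$ increases by at most $\eta'$. By lower semicontinuity and the uniform upper bound, for $\rho$ and then $\eps$ small enough, and for all $i\le j$,
\begin{equation}\label{segment}
\sup_y\P_y\Big(\max_{u\le u_j-u_i}|Y_u-\phi_{u_i+u}|\le\rho\Big)\le e^{-(I_{u_j}(\phi)-I_{u_i}(\phi)-\eta')/\eps}.
\end{equation}
Take $i=0$ and let $u_j$ be the last of these times before $u$. This gives (ii) when $2\eta'\le\eta$.

(iii) Put $u:=S_s\wedge r$. The conditional probability vanishes unless $Y$ is within $\rho$ of $\phi$ on $[0,u]$. In that case $m_u(\phi)\le s+\eta'$ if $\rho$ is small, and so
$$I_u(\phi)\le\Delta_J(\phi)+J(s)+C_0\eta'.$$
Apply the Markov property at the first $u_i\ge u$, and \eqref{segment} with $j=k$. This gives
$$\P(\calT(\phi)\,|\,\calG_s)\le e^{-(I(\phi)-I_u(\phi)-2\eta')/\eps}.$$
It remains to take $(C_0+2)\eta'\le\eta$.\qed

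\subsection{Proof of Lemmas~\ref{lem:cover} and~\ref{lem:U}}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The paths $\psi$ from $y_0$ with action at most $R$ on $[0,\bar r(R)]$ form a compact set, and each of them leaves $K$. There are two cases. If $\psi$ reaches level $t$ while staying in $K$, stop it at the first such time. We obtain a path of $\calP_t$, whose tube is an open neighborhood of $\psi$. Otherwise, $\psi$ enters $\{\xi<-1\}$ before reaching level $t$. It then has an open neighborhood on which $\tau_\partial\le t-\delta$, for some $\delta>0$.

Extract a finite subcover and take the smallest $\delta$. The complement of the union is closed, and the action exceeds $R$ on it. The large deviation upper bound concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
Stopping a path at a lower level shows that $U$ is nondecreasing. Prolonging it along $\nabla\xi/|\nabla\xi|^2$ costs at most $C$ per unit of level, so $U$ is finite and Lipschitz. The infimum is attained by Lemma~\ref{lem:compact}. Lemma~\ref{lem:tube}(i) gives $\liminf\eps\ln p_t\ge-U(t)$. Lemma~\ref{lem:cover} with $R=U(t)+1$ and Lemma~\ref{lem:tube}(ii) give the matching upper bound. The convergence is uniform because the functions are monotone and the limit is continuous.
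\end{proof}

\end{document}
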